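\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hb}{\widehat b}

\begin{document}

\title{An elementary proof of integrality and positivity\\ for Gaussian means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andersen, Chekhov, Norbury, and Penner that the genus-$g$ $s$-loop means of the Gaussian matrix model are polynomials in special times, with positive integer coefficients throughout an explicit admissible range. Starting from the count of fat graphs, we use only edge contraction, partial fractions, and one algebraic identity for the planar two-loop mean. As an application, we read off from this identity the product and coproduct rules for the coefficients.
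\end{abstract}

\section{Introduction}

The connected means $\langle\prod_{j=1}^s\tr H^{n_j}\rangle^{\rm conn}$ of the Gaussian Unitary Ensemble count fat graphs with $s$ vertices. For $s=1$, their generating function in genus $g\ge1$ is a combination of $g$ half-integer powers of $x^2-4$ with positive integer coefficients. These coefficients go back to Harer and Zagier~\cite{HZ}. They obey a three-term recurrence~\cite{HT,ACNP1}, and Li and Reidys~\cite{LR} interpreted them combinatorially.

Andersen, Chekhov, Norbury, and Penner extended this picture to all $s$. In~\cite{ACNP1} they related the means to ancestor invariants of a cohomological field theory; we neither use nor reprove that relation. The main new result of their second paper~\cite[Theorems 6 and 7]{ACNP2} is that the coefficients of the means in a special basis are positive integers in an explicit range, and that they are generated by product and coproduct operations. This is the result we prove.

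The proof in~\cite{ACNP2} takes as input the topological recursion on the spectral curve and its symmetry theorem~\cite{Ey,ChEy}. It evaluates the residues on each type of basis function and encodes the outcome by operations on pairs of Young diagrams. The range of indices is obtained separately, from a resummation over shapes and a comparison with the Kontsevich model~\cite[Lemma~5]{ACNP2}.

We stay in the $x$-plane and expand everything in $X=x^2-4$. The only factor in the loop equation that is not visibly positive comes from the planar two-loop mean, and with $Z=z^2-4$ it can be rewritten as
$$
\frac{xz-4}{(x-z)^2}=\frac{(xz+4)(X+Z)+2XZ}{(Z-X)^2}.
$$
The right-hand side expands in $X/Z$ with positive integer coefficients. One induction then gives the existence of the expansion, its integrality and nonnegativity, and the upper end of the range. The lower end is Euler's formula. We also check that every admissible coefficient is nonzero, a point asserted in~\cite{ACNP2} but not argued there separately.

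The tools are classical. The edge-contraction recurrence is due to Tutte~\cite{Tu} and to Walsh and Lehman~\cite{WL}. Solving loop equations through their singular parts at the branch points is the method of~\cite{ACKM,Ey}, and the passage from edge contraction to the topological recursion for these graphs is carried out in~\cite{DMSS}. Our recursion~\eqref{rec} is that recursion written in the variable $x$, and we include its short derivation. The basis and the two operations are those of~\cite{ACNP2}. Our contribution is the use of the identity above and the direct determination of the range.

In Sec.~\ref{s:loop}, we state the theorem and derive the loop equation. In Sec.~\ref{s:rec}, we turn this equation into a recursion without subtractions and prove the theorem. In Sec.~\ref{s:Young}, we write the recursion in terms of the coefficients and correct a factor of two in the Young-diagram form given in~\cite{ACNP2}.

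\section{The loop equation for the multi-loop Gaussian means}\label{s:loop}

\subsection{The means and the special times}

Let $C_g(n_1,\dots,n_s)$ be the number of connected fat graphs of genus $g$ with $s$ ordered vertices of valencies $n_1,\dots,n_s$ and a chosen first half-edge at each vertex. We count the isolated vertex, so $C_0(0)=1$; in every other case $C_g$ vanishes when some $n_j=0$. For $N\times N$ Hermitian matrices with the weight $e^{-\frac N2\tr H^2}$, Wick's theorem identifies $C_g$ with the coefficient of $N^{2-2g-s}$ in $\langle\prod_j\tr H^{n_j}\rangle^{\rm conn}$. The \emph{Gaussian means} are the symmetric series
\begin{equation}\label{W}
W^{(g)}_s(x_1,\dots,x_s)=\sum_{n_1,\dots,n_s\ge0}C_g(n_1,\dots,n_s)\prod_{j=1}^s x_j^{-n_j-1}.
\end{equation}
We omit the subscript $s$ when the arguments are shown, and call $(g,s)$ \emph{stable} if $2g+s\ge3$.

Put $X=x^2-4$ and $X_j=x_j^2-4$. Let $y=y(x)$ be the branch of $\sqrt X$ on $\Omega=\mathbb C\setminus[-2,2]$ with $y\sim x$ at infinity. The special times are
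\begin{equation}\label{times}
s_{k,\beta}(x)=\frac{x^\beta}{y\,X^{k+1}}=x^{-(2k+3-\beta)}\bigl(1-4x^{-2}\bigr)^{-k-3/2},\qquad k\ge0,\quad\beta\in\{0,1\}.
\end{equation}
In the notation of~\cite{ACNP2}, $x=e^\lambda+e^{-\lambda}$ and our $y$ is $e^\lambda-e^{-\lambda}$. The times have distinct leading powers of $x$, so they are linearly independent.

\begin{definition}
For $\vec k\in\mathbb Z_{\ge0}^s$ and $\vec\beta\in\{0,1\}^s$, write $|k|=\sum k_j$ and $|\beta|=\sum\beta_j$. The index $(\vec k,\vec\beta)$ is \emph{admissible} for $(g,s)$ if
\begin{equation}\label{adm}
|\beta|\ \text{is even}\qquad\text{and}\qquad 2g-1+\tfrac12|\beta|\ \le\ |k|\ \le\ 3g-3+s.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem~6]{ACNP2}}]\label{main}
For every stable $(g,s)$,
\begin{equation}\label{expansion}
W^{(g)}_s(x_1,\dots,x_s)=\sum_{(\vec k,\vec\beta)\ \mathrm{admissible}}\hb^{(g)}_{\vec k,\vec\beta}\ \prod_{j=1}^s s_{k_j,\beta_j}(x_j),
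\end{equation}
and each coefficient $\hb^{(g)}_{\vec k,\vec\beta}$ in this sum is a strictly positive integer.
\end{theorem}

By linear independence, the coefficients are unique and invariant under permutations of the pairs $(k_j,\beta_j)$. We prove the theorem in Sec.~\ref{ss:proof}, once the recursion is in place.

\subsection{Contracting an edge}

Write $x=x_1$ and $I=\{2,\dots,s\}$, and set $W^{(-1)}=0$. The symbol $\sum'$ denotes the sum over ordered splittings $g_1+g_2=g$, $I_1\sqcup I_2=I$ in which neither $(g_1,I_1)$ nor $(g_2,I_2)$ is $(0,\emptyset)$.

\begin{lemma}[{\cite{Tu,WL}}]\label{l:loop}
We have $W^{(0)}_1=(x-y)/2$ and, for $(g,s)\ne(0,1)$,
\begin{align}
y\,W^{(g)}(x,x_I)={}&W^{(g-1)}(x,x,x_I)+{\sum}'\,W^{(g_1)}(x,x_{I_1})\,W^{(g_2)}(x,x_{I_2})\notag\\
&+\sum_{j\in I}\frac{\partial}{\partial x_j}\,\frac{W^{(g)}(x,x_{I\setminus j})-W^{(g)}(x_j,x_{I\setminus j})}{x-x_j}.\label{loop}
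\end{align}
Each $W^{(g)}_s$ is the expansion at infinity of a function holomorphic on $(\Omega\cup\{\infty\})^s$.
\end{lemma}

\begin{proof}
Consider the first edge at the first vertex. If it is a loop, remove it and split the vertex in two, one carrying the $a$ half-edges between the ends of the loop and the other the remaining $b$. The result is either connected of genus $g-1$, or has two components of total genus $g$. If the edge ends at the $j$th vertex, contract it. The new vertices inherit linear orders of their half-edges, so both operations can be undone, the second up to the $n_j$ choices of a first half-edge at the $j$th vertex. Hence, for $n\ge0$,
\begin{align*}
C_g(n+1,n_I)={}&\sum_{a+b=n-1}\Bigl[C_{g-1}(a,b,n_I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}C_{g_1}(a,n_{I_1})\,C_{g_2}(b,n_{I_2})\Bigr]\\
&+\sum_{j\in I}n_j\,C_g(n+n_j-1,n_{I\setminus j}).
\end{align*}
Multiply by $x^{-n-1}\prod_{j\in I}x_j^{-n_j-1}$ and sum, using
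$$
\sum_{n+l-1=m}l\,x^{-n-1}z^{-l-1}=\frac{\partial}{\partial z}\,\frac{x^{-m-1}-z^{-m-1}}{x-z}\qquad(n\ge0,\ l\ge1).
$$
For $(g,s)=(0,1)$ we get $xW^{(0)}_1-1=(W^{(0)}_1)^2$, so $x-2W^{(0)}_1=y$. Otherwise we get~\eqref{loop} after moving the two terms with $(g_i,I_i)=(0,\emptyset)$ to the left.

Every mean on the right of~\eqref{loop} has a smaller value of $2g+s$. Divided differences, derivatives, and multiplication by $1/y$ preserve holomorphy on $\Omega\cup\{\infty\}$, so the last claim follows by induction.
\end{proof}

For $(g,s)=(0,2)$, equation~\eqref{loop} reads $2y(x)W^{(0)}(x,z)=\partial_z\frac{y(z)-y(x)}{x-z}$. Since $y'=x/y$, this gives
\begin{equation}\label{W02}
2W^{(0)}(x,z)+\frac1{(x-z)^2}=\frac{K(x,z)}{y(x)\,y(z)},\qquad K(x,z):=\frac{xz-4}{(x-z)^2}.
\end{equation}
On the diagonal it gives $W^{(0)}(x,x)=-y''/(4y)=X^{-2}$. Thus~\eqref{loop} for $(g,s)=(1,1)$ is
\begin{equation}\label{W11}
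y\,W^{(1)}_1=X^{-2}.
\end{equation}

\section{The recursion in the $x$-plane}\label{s:rec}

\subsection{Removing the subtractions}

\begin{lemma}\label{l:K}
With $Z=z^2-4$ and $|X|<|Z|$,
\begin{equation}\label{K}
K(x,z)=\sum_{l\ge0}\frac{X^l}{Z^{l+1}}\Bigl[(2l+1)(xz+4)+(2l+2)X\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
We have $(x-z)^2(x+z)^2=(Z-X)^2$ and $(xz-4)(x+z)^2=(xz+4)(X+Z)+2XZ$. So, with $r=X/Z$,
$$
K=\frac{xz+4}{Z}\cdot\frac{1+r}{(1-r)^2}+\frac{2r}{(1-r)^2},
$$
and we expand in $r$.
\end{proof}

A rational function of $x$ can be written uniquely as $f=f_0(X)+xf_1(X)$ with $f_0,f_1$ rational. Expand $f_0$ and $f_1$ at $X=0$, and let $[f]_-$ be the part containing negative powers of $X$. It vanishes at infinity and has poles only at $\pm2$, where $f-[f]_-$ is regular. So $[f]_-$ is the sum of the partial fractions of $f$ at $x=\pm2$.

Set
$$
R^{(g)}_s=y(x_1)\cdots y(x_s)\,W^{(g)}_s\quad\text{for stable }(g,s),\qquad R^{(0)}_2=\tfrac12K,\qquad R^{(-1)}=0.
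$$
By~\eqref{times}, $\hb^{(g)}_{\vec k,\vec\beta}$ is to be the coefficient of $\prod_j x_j^{\beta_j}X_j^{-k_j-1}$ in $R^{(g)}_s$.

\begin{theorem}\label{t:rec}
Every stable $R^{(g)}_s$ is a polynomial in the $x_j$ and $X_j^{-1}$. We have $R^{(1)}_1=X^{-2}$ and, for all other stable $(g,s)$,
\begin{equation}\label{rec}
R^{(g)}(x,x_I)=\biggl[\frac1X\Bigl(R^{(g-1)}(x,x,x_I)+{\sum}'\,R^{(g_1)}(x,x_{I_1})\,R^{(g_2)}(x,x_{I_2})\Bigr)\biggr]_-.
\end{equation}
\end{theorem}

\begin{proof}
The case $(1,1)$ is~\eqref{W11}. For the others we use induction on $2g+s$. Fix $x_j\in\Omega$ for $j\in I$.

The $j$th divided difference in~\eqref{loop} contributes $W^{(g)}(x,x_{I\setminus j})/(x-x_j)^2$, plus a rational function of $x$ whose only pole is $x_j$. We combine the former with the term $2W^{(0)}(x,x_j)W^{(g)}(x,x_{I\setminus j})$ of $\sum'$. By~\eqref{W02}, this replaces each factor $W^{(0)}(x,x_j)$ in $\sum'$ by $R^{(0)}(x,x_j)/(y(x)y(x_j))$. For $(g,s)=(0,3)$, where both factors are replaced, it also leaves the remainder $-\frac12(x-x_2)^{-2}(x-x_3)^{-2}$.

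Multiplying by $\prod_{j\in I}y(x_j)$, we obtain
$$
R^{(g)}(x,x_I)=Q(x)+E(x),
$$
where $Q$ is the expression inside the brackets in~\eqref{rec} and $E$ is rational in $x$ with poles only at the $x_j$. By induction, $Q$ is rational with poles only at $\pm2$ and the $x_j$. But the left-hand side is holomorphic in $\Omega$, so it has no poles at the $x_j$. It also vanishes at infinity, since $W^{(g)}_s=O(x^{-2})$. It therefore equals $[Q+E]_-=[Q]_-$, which is a polynomial in the $x_j$ and $X_j^{-1}$ by~\eqref{K}.
\end{proof}

For $(g,s)=(0,3)$ only the terms $(xx_j+4)/X_j$ of~\eqref{K} contribute, and $x^2=X+4$ gives
\begin{equation}\label{R03}
R^{(0)}_3=\biggl[\frac{(xx_2+4)(xx_3+4)}{2XX_2X_3}\biggr]_-=\frac{2\,(x_1x_2+x_1x_3+x_2x_3+4)}{X_1X_2X_3}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}\label{ss:proof}

Formulas~\eqref{W11} and~\eqref{R03} prove the theorem for $2g+s=3$. Let $2g+s\ge4$, and assume it for smaller values.

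\paragraph{Integrality, nonnegativity, and the upper bound.}
Call $\prod_jx_j^{\beta_j}X_j^{-p_j}$, with $\beta_j\in\{0,1\}$ and $p_j\in\mathbb Z$, a monomial of \emph{order} $\sum p_j$. When we multiply monomials or identify two variables, the only reduction needed is $x^2=X+4$. It has positive integer coefficients and does not raise the order.

By induction, each stable $R^{(g')}_{s'}$ on the right of~\eqref{rec} is a nonnegative integer combination of monomials of order at most $3g'-3+2s'$, with all $p_j=k_j+1\ge1$. By~\eqref{K}, $K=2R^{(0)}_2$ is also such a combination, with the same bound on the order, except that the sum is infinite and $p_1\le0$ is allowed. The factor $\frac12$ does no harm: a term of $\sum'$ has at most one factor $R^{(0)}_2$, and such a term occurs twice.

Hence the expression in brackets in~\eqref{rec} is a nonnegative integer combination of monomials, with $p_j\ge1$ for $j\in I$. Their order is at most
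$$
1+\bigl(3(g-1)-3+2(s+1)\bigr)=1+\sum_{i=1,2}\bigl(3g_i-3+2(|I_i|+1)\bigr)=3g-3+2s.
$$
The operation $[\,\cdot\,]_-$ just keeps those with $p_1\ge1$. So $W^{(g)}_s$ is a combination of products of times with nonnegative integer coefficients $\hb^{(g)}_{\vec k,\vec\beta}$ and $|k|\le3g-3+s$.

\paragraph{Parity and the lower bound.}
By~\eqref{times}, $s_{k,\beta}$ is a series in $1/x$ with nonnegative coefficients and leading term $x^{-n-1}$, where $n=2k+2-\beta$. Comparing with~\eqref{W}, we get
\begin{equation}\label{bC}
\hb^{(g)}_{\vec k,\vec\beta}\le C_g(n_1,\dots,n_s),\qquad n_j=2k_j+2-\beta_j.
\end{equation}
If the coefficient is nonzero, there is thus a connected fat graph of genus $g$ with $s$ vertices and $|k|+s-\frac12|\beta|$ edges. So $|\beta|$ is even. The graph has at least one face, so by Euler's formula it has at least $2g-1+s$ edges. This is the lower bound in~\eqref{adm}.

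\paragraph{Nonvanishing.}
Nothing cancels in~\eqref{rec}, so it is enough to find one contribution to each admissible index.

If $s=1$, then $\beta=0$ and $2g-1\le k\le3g-2$. The index $\vec k=(k-2,0)$, $\vec\beta=(0,0)$ is admissible for $(g-1,2)$. Its monomial contributes $X^{-k-1}$ to $X^{-1}R^{(g-1)}(x,x)$.

If $s\ge2$, we use the term $X^{-1}K(x,x_2)R^{(g)}(x,x_3,\dots,x_s)$ and take $l=k_2$ in~\eqref{K}. The index $(\vec k,\vec\beta)$ then receives a contribution from the index of $R^{(g)}_{s-1}$ in which the pairs $(k_1,\beta_1)$ and $(k_2,\beta_2)$ are merged into
\begin{itemize}
\item[(a)] $(k_1+k_2,\ \beta_1)$, provided $\beta_2=0$, through the summand $X$;
\item[(b)] $(k_1+k_2-1,\ \beta_1+\beta_2\bmod2)$, provided $k_1\ge1$, through the summand $xx_2+4$.
\end{itemize}
Let $L\le|k|\le U$ be the two bounds in~\eqref{adm}. Either merger keeps $|\beta|$ even and lowers $U$ by one. Merger (a) changes neither $|k|$ nor $L$. Merger (b) lowers $|k|$ by one and $L$ by $\beta_1\beta_2$. We may reorder the pairs by symmetry, and there are three cases.
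\begin{itemize}
\item Some $\beta_j=0$ and $|k|<U$. Arrange $\beta_2=0$ and use (a).
\item Some $\beta_j=0$ and $|k|=U$. Then $|k|\ge1$, and $|\beta|\le s-1$ gives $|k|-L\ge\frac12(2g+s-3)>0$. Arrange $k_1\ge1$ and use (b).
\item All $\beta_j=1$. Then $|k|\ge2g-1+\frac s2\ge1$. Arrange $k_1\ge1$ and use (b), which now lowers $L$ as well.
\end{itemize}
In each case the merged index is admissible for $(g,s-1)$, so its coefficient is positive by induction. This proves Theorem~\ref{main}.\qed

\section{The product and coproduct operations}\label{s:Young}

To express~\eqref{rec} through the times, define the \emph{product} $f\star h=fh/y$ and the \emph{coproduct}
$$
f^\uparrow(x,z)=\frac1{y(x)\,y(z)}\Bigl[X^{-1}K(x,z)\,y(x)f(x)\Bigr]_-
$$
on their linear span. The relation $x^2=X+4$ gives
\begin{equation}\label{product}
s_{k,\beta}\star s_{k',\beta'}=
\begin{cases}
s_{k+k'+2,\,\beta+\beta'},&\beta+\beta'\le1,\\
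s_{k+k'+1,\,0}+4s_{k+k'+2,\,0},&\beta=\beta'=1.
\end{cases}
\end{equation}
Multiplying~\eqref{K} by $x^\beta X^{-k-2}$ gives, with $m,l\ge0$,
\begin{align}
s_{k,0}^\uparrow={}&\sum_{m+l=k}(2l+2)\,s_{m,0}\otimes s_{l,0}
+\sum_{m+l=k+1}(2l+1)\bigl(4s_{m,0}\otimes s_{l,0}+s_{m,1}\otimes s_{l,1}\bigr),\label{cop0}\\
s_{k,1}^\uparrow={}&\sum_{m+l=k}\bigl((2l+2)\,s_{m,1}\otimes s_{l,0}+(2l+1)\,s_{m,0}\otimes s_{l,1}\bigr)\notag\\
&+\sum_{m+l=k+1}4(2l+1)\bigl(s_{m,0}\otimes s_{l,1}+s_{m,1}\otimes s_{l,0}\bigr).\label{cop1}
\end{align}
These are the rules of~\cite[Sec.~5]{ACNP2}. Dividing~\eqref{rec} by $\prod_jy(x_j)$ yields the recursion for the coefficients.

\begin{corollary}[{cf.\ \cite[Theorem~7]{ACNP2}}]\label{cor}
The stable means are determined by~\eqref{W11} and~\eqref{R03} as follows. For $2g+s\ge4$, the mean $W^{(g)}(x,x_I)$ is the sum of
\begin{itemize}
\item[\rm(CP)] the coproducts $W^{(g)}(\,\cdot\,,x_{I\setminus j})^\uparrow(x,x_j)$ for $j\in I$;
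\item[\rm(U)] the product $\star$ applied to the first two arguments of $W^{(g-1)}(\,\cdot\,,\,\cdot\,,x_I)$;
\item[\rm(P)] the products $W^{(g_1)}(\,\cdot\,,x_{I_1})\star W^{(g_2)}(\,\cdot\,,x_{I_2})$ over ordered splittings with both factors stable.
\end{itemize}
In particular, this sum is symmetric in all $s$ variables.
\end{corollary}

To pass to Young diagrams, draw each pair $(k_j,\beta_j)$ as a column of height $k_j+1$, white if $\beta_j=0$ and grey if $\beta_j=1$. An index up to permutation is then a pair of diagrams, and the variable $x$ marks one column. Collecting equal terms in Corollary~\ref{cor} produces the multiplicities of~\cite{ACNP2}. They count the choices of $j$ in (CP), the two orders of distinct factors in (U) and (P), and the distributions of labels between $I_1$ and $I_2$ in (P).

\begin{example}
From~\eqref{rec}, \eqref{K}, and~\eqref{R03},
\begin{gather*}
R^{(1)}_2=(x_1x_2+4)\Bigl(\frac5{X_1^3X_2}+\frac3{X_1^2X_2^2}+\frac5{X_1X_2^3}\Bigr)+\frac4{X_1^2X_2}+\frac4{X_1X_2^2},\\
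R^{(2)}_1=\frac{R^{(1)}(x,x)+X^{-4}}{X}=\frac{21}{X^4}+\frac{105}{X^5},
\end{gather*}
in agreement with~\cite{ACNP2}.
\end{example}

\begin{remark}
The expression for $W^{(0)}_3$ printed in~\cite{ACNP2} is half of~\eqref{R03}: its coefficient of $x_1^{-3}x_2^{-3}x_3^{-3}$ is $4$, whereas $C_0(2,2,2)=8$. The rules U and P there carry an additional factor of two whenever the result has more than one column, and this compensates in the positive-genus examples computed there. In general one must use~\eqref{R03} and omit that factor, as in Corollary~\ref{cor}. For instance, the coefficient of $W^{(2)}_2$ with $\vec k=(3,0)$ and $\vec\beta=(0,0)$ is $42+126$, from (CP) and (U). This equals the value $8\cdot21$ found for $\vec k=(0,3)$, and doubling (U) would break the symmetry. Theorem~\ref{main} is unaffected.
\end{remark}

\subsection*{Conclusion}

By~\eqref{bC}, each coefficient $\hb^{(g)}_{\vec k,\vec\beta}$ is at most the number of genus-$g$ fat graphs with valencies $2k_j+2-\beta_j$. It would be interesting to describe a natural subset of these graphs that it counts, extending the one-vertex interpretation of~\cite{LR} to all $s$.

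\end{document}
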